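\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\vol}{vol}
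\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\title{The number of meromorphic maps with prescribed divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an exponential factor, the optimal constant in Fujimoto's finiteness theorem. This is the largest number $q_n$ of linearly nondegenerate meromorphic maps from $\CC^m$ to $\PP^n$ that have the same pullbacks of $n+2$ hyperplanes in general position. We prove that $(\ee-o(1))^n\,n!\leq q_n\leq (2n+2)!/(n+2)!$, so that $\log q_n=n\log n+O(n)$. The proof identifies such maps with circuits formed by translates of Laurent polynomials. For algebraically nondegenerate maps into a projective manifold, we obtain a bound that is linear in the log canonical volume of the shared divisor. In particular, for fixed $n$, at most $O(\delta^n)$ such maps into $\PP^n$ share $n+2$ hypersurfaces in general position of total degree $\delta$, and this order is attained.
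\end{abstract}

\maketitle

\section{Introduction}
\label{section:1}

A meromorphic function is strongly constrained by the points where it takes a few given values. Nevanlinna showed that the preimages of five values determine a nonconstant meromorphic function on $\CC$ \cite{Nev29}. Three values are not enough, even with multiplicities, as the pair $\ee^z,\ee^{-z}$ shows. However, by a theorem of Cartan and Nevanlinna \cite{Car27,Nev29}, at most \emph{two} nonconstant meromorphic functions have the same preimages of three values, counted with multiplicity.

Both phenomena, uniqueness and finiteness, were carried over to higher dimension by Fujimoto. Our purpose is to find out what replaces the number two.

\subsection*{Shared hyperplanes.}
Let $H_1,\dots,H_q\subset\PP^n$ be hyperplanes in general position and let $E_1,\dots,E_q$ be effective divisors on $\CC^m$. Consider the meromorphic maps $f\colon\CC^m\dashrightarrow\PP^n$ that are \emph{linearly nondegenerate}, meaning that the image lies in no hyperplane, and satisfy
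\begin{equation}
\label{eq:share}
f^*H_i=E_i,\qquad i=1,\dots,q.
\end{equation}
Fujimoto proved that there is at most one such map if $q\geq 3n+2$ \cite{Fuj75}, and that there are finitely many if $q\geq n+2$ \cite{Fuj81}. The second threshold is optimal, because for $q=n+1$ one may rescale the coordinates of $f$. We define
\[
q_n\coloneqq\sup\ \#\{f \text{ linearly nondegenerate}:\ f^*H_i=E_i \text{ for } i=1,\dots,n+2\},
\]
where the supremum runs over all $m$ and all $E_1,\dots,E_{n+2}$. The Cartan--Nevanlinna theorem says that $q_1=2$, and Fujimoto's work \cite{Fuj81,Fuj88} bounds the number of maps independently of the divisors. To our knowledge, the order of growth of $q_n$ has remained unknown. Determining it is our first objective.

\subsection*{Shared hypersurfaces.}
The finiteness theorem extends to nonlinear divisors and to more general target manifolds, provided that the maps are \emph{algebraically nondegenerate}, that is, have Zariski dense image. This is also due to Fujimoto \cite{Fuj82,Fuj88}, whose bound depends only on the line bundle of the divisors; see \cite{Aih98} for further finiteness theorems. Our second objective is to find how the number of maps depends on the degree of the shared divisors.

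Both questions concern equations whose unknowns are entire functions without zeros. Over function fields, explicit bounds for similar equations are given in \cite{Bui93,HP00,BMZ01,EZ08,Bin17}. Those bounds grow with the rank of the group containing the unknowns. Here this group has infinite rank, so they do not apply directly.

\subsection*{Main results}
Our first result determines $q_n$ up to a factor that is exponential in $n$.

\begin{mainthm}[Theorems~\ref{thm:upper} and~\ref{thm:lower}]
\label{thm:A}
There is an absolute constant $C$ such that, for all $n\geq 2$,
\[
n!\,\exp\big(n-C\sqrt n\log n\big)\ \leq\ q_n\ \leq\ \frac{(2n+2)!}{(n+2)!}.
\]
In particular, $\log q_n=n\log n+O(n)$, and every limit point of $(q_n/n!)^{1/n}$ lies in $[\ee,4]$.
\end{mainthm}

We show that $q_n$ is exactly the largest number of ways in which $n+2$ Laurent polynomials in one variable can be shifted so as to become minimally linearly dependent (Proposition~\ref{prop:reduction}). Each such shift can be recovered from a tree that records how leading terms cancel, and we count the possible trees. The lower bound shows that $q_n$ is exponentially larger than $(n+2)!$, the order of the symmetry group of the arrangement.

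We do not determine the exact value of $q_n$ for any $n\geq2$, nor the limit of $(q_n/n!)^{1/n}$. The upper bound is not exact in general, since it gives $4$ for $n=1$. For $n=2$ we obtain $10\leq q_2\leq30$ (Example~\ref{ex:ten}).

For the second result, let $X$ be a smooth complex projective variety of dimension $n\geq 1$, let $\Delta$ be a reduced divisor on $X$, and let $u_1,\dots,u_{n+1}$ be invertible regular functions on $X\setminus\Delta$. We call $(u_1,\dots,u_{n+1})$ \emph{rigid} if the $n$-forms
\begin{equation}
\label{eq:J}
J_i\coloneqq(-1)^i\bigwedge_{l\neq i}\frac{du_l}{u_l},\qquad i=1,\dots,n+1,
\end{equation}
are linearly independent over $\CC$. Some hypothesis of this kind is needed: if $X\setminus\Delta=(\CC^*)^n$, translating a map does not change the divisors of the functions $u_i\circ f$.

\begin{mainthm}[Theorem~\ref{thm:volume}]
\label{thm:B}
If $(u_1,\dots,u_{n+1})$ is rigid, then the number of algebraically nondegenerate meromorphic maps $f\colon\CC^m\dashrightarrow X$ for which $u_1\circ f,\dots,u_{n+1}\circ f$ have prescribed divisors is at most
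\[
8^n\,(2n+1)!\,\vol(K_X+\Delta).
\]
\end{mainthm}

The proof builds on two known ideas. One is to pass to logarithmic derivatives and apply B\'ezout's theorem, as in \cite{Bui93,HP00,Bin17}. The other is to treat exponents as complex unknowns and control them by Wronskians, as in \cite{BMZ01,EZ08}. We remove the dependence on the rank by choosing a single derivation for which all the relevant units are eigenvectors. Only $n+1$ new unknowns are then needed, and every map gives a nondegenerate solution of one square system.

For hypersurfaces in $\PP^n$, this gives the optimal dependence on the degree.

\begin{mainthm}[Corollary~\ref{cor:hypersurfaces} and Example~\ref{ex:fermat}]
\label{thm:C}
Let $D_1,\dots,D_{n+2}\subset\PP^n$ be hypersurfaces, no $n+1$ of which have a common point, and let $\delta$ be the sum of their degrees.
\begin{enumerate}[label=(\roman*)]
\item At most $8^n(2n+1)!\,(\delta-n-1)^n$ algebraically nondegenerate meromorphic maps from $\CC^m$ to $\PP^n$ have the same pullbacks of $D_1,\dots,D_{n+2}$.
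\item For every $\delta\geq n+2$, there are such hypersurfaces shared by $(n+1)!\,(\delta-n-1)^n$ algebraically nondegenerate holomorphic curves.
\end{enumerate}
\end{mainthm}

Thus the linear dependence on the volume in Theorem~\ref{thm:B} cannot be improved, and the best constant in that theorem is $n^{\Theta(n)}$.

\subsection*{Structure of the paper.}
In Section~\ref{section:2}, we recall Borel's theorem and reduce the computation of $q_n$ to a problem on Laurent polynomials. In Section~\ref{section:3}, we introduce cancellation trees, count them, and construct the examples that complete the proof of Theorem~\ref{thm:A}. In Section~\ref{section:4}, we prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\medskip
We use the following notation.
\begin{enumerate}[label=(\roman*)]
\item We put $N\coloneqq n+2$ and $[N]\coloneqq\{1,\dots,N\}$, and $\mathbf 1\coloneqq(1,\dots,1)\in\ZZ^N$.
\item The degree of a Laurent polynomial in $t$ is its largest exponent, and $\deg0=-\infty$.
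\item A \emph{reduced representation} of a meromorphic map $f\colon\CC^m\dashrightarrow\PP^n$ is a holomorphic lift $F\colon\CC^m\to\CC^{n+1}$ whose zero set has codimension at least two. The pullback by $f$ of the hypersurface $\{Q=0\}$ is the zero divisor of $Q(F)$.
\item For a divisor $E$ on $X$, we write $L(E)\coloneqq\{g\in\CC(X)^*:\dv g+E\geq0\}\cup\{0\}$ and $\vol(E)\coloneqq\limsup_{k\to\infty}n!\,k^{-n}\dim L(kE)$.
\end{enumerate}

\section{Units, translates and circuits}
\label{section:2}

In this section, we turn condition \eqref{eq:share} into a question of linear algebra. The only result from value distribution theory used in the paper is Borel's theorem.

\subsection{Units}
Let $\mathcal U$ be the multiplicative group of entire functions $h$ on $\CC^m$ that have no zeros and satisfy $h(0)=1$. It is torsion-free. Two nonzero meromorphic functions have the same divisor if and only if their quotient lies in $\CC^*\cdot\mathcal U$.

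\begin{theorem}[Borel, see {\cite[Chapter VII]{Lan87}}]
\label{thm:borel}
Entire functions on $\CC^m$ without zeros, no two of which are proportional, are linearly independent over $\CC$.
\end{theorem}

The case $m>1$ follows from the classical case $m=1$ by restriction to a general line. By Theorem~\ref{thm:borel}, the elements of $\mathcal U$ are linearly independent. Hence, if $G\subset\mathcal U$ is a finitely generated subgroup, then any basis of $G$ is algebraically independent over $\CC$, and the group algebra $\CC[G]$ is a subring of the ring of entire functions.

\subsection{Circuits of translates}
A finite family of vectors is a \emph{circuit} if it is linearly dependent and all its proper subfamilies are independent. Equivalently, it satisfies a unique linear relation up to scaling, and all coefficients of this relation are nonzero.

\begin{definition}
For a tuple $a=(a_1,\dots,a_N)$ of nonzero elements of $\CC[t^{\pm1}]$, we set
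\[
\Circ(a)\coloneqq\big\{b\in\ZZ^N/\ZZ\mathbf 1:\ (t^{b_1}a_1,\dots,t^{b_N}a_N)\text{ is a circuit over }\CC\big\}.
\]
\end{definition}

\begin{proposition}
\label{prop:reduction}
We have $q_n=\sup_a|\Circ(a)|$. Moreover, $q_n$ is unchanged if only holomorphic curves $\CC\to\PP^n$ are considered.
\end{proposition}

\begin{proof}
By general position, there are linear forms $\ell_i$ defining $H_i$ such that $(\ell_1,\dots,\ell_N)$ maps $\CC^{n+1}$ isomorphically onto the hyperplane of $\CC^N$ where the coordinates sum to zero. A map with reduced representation $F$ is then linearly nondegenerate if and only if $(\ell_i(F))_{i\in[N]}$ is a circuit.

Let $a$ be given. Dividing by a common factor does not change $\Circ(a)$, so we may assume that the $a_i$ have no common zero in $\CC^*$. For $b\in\Circ(a)$, choose $c_i\in\CC^*$ with $\sum_ic_it^{b_i}a_i=0$, and define $F_b\colon\CC\to\CC^{n+1}\setminus\{0\}$ by
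\[
\ell_i(F_b(z))=c_i\,\ee^{b_iz}a_i(\ee^z).
\]
The resulting curve is linearly nondegenerate, and its pullback of $H_i$ is the zero divisor of $a_i(\ee^z)$. The quotients $\ell_i(F_b)/\ell_N(F_b)$ determine the differences $b_i-b_N$, so distinct classes $b$ give distinct curves. Hence $q_n\geq|\Circ(a)|$.

Conversely, let $f_1,\dots,f_k$ be distinct linearly nondegenerate maps satisfying \eqref{eq:share} with $q=N$, and let $F_1,\dots,F_k$ be reduced representations. Put $A_i\coloneqq\ell_i(F_1)$. Then
\[
\ell_i(F_j)=c_{ij}h_{ij}A_i,\qquad c_{ij}\in\CC^*,\quad h_{ij}\in\mathcal U.
\]
After dividing $F_j$ by $h_{Nj}$, we may assume that $h_{Nj}=1$. For each $j$, the family $(h_{ij}A_i)_i$ is a circuit. Its unique relation determines $(c_{ij})_i$ up to scaling, so the $k$ tuples $(h_{ij})_i$ are distinct.

Let $G\subset\mathcal U$ be generated by the $h_{ij}$. The $\CC[G]$-module generated by $A_1,\dots,A_N$ is finitely generated and torsion-free. We may therefore view it inside a free $\CC[G]$-module with basis $\varepsilon_1,\dots,\varepsilon_s$. Choose a finite set $\Omega\subset G$ containing all $h_{ij}$ such that all $h_{ij}A_i$ lie in the $\CC$-span $W$ of the elements $g\varepsilon_l$ with $g\in\Omega$ and $l\leq s$.

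Since $G$ is free abelian, there is a homomorphism $\chi\colon G\to\ZZ$ that is injective on $\Omega$. Choose integers $\kappa_1,\dots,\kappa_s$ such that the sets $\chi(\Omega)+\kappa_l$ are disjoint. The $\CC$-linear map defined by
\[
\Phi(g\varepsilon_l)\coloneqq t^{\chi(g)+\kappa_l},\qquad g\in G,
\]
is injective on $W$ and satisfies $\Phi(hv)=t^{\chi(h)}\Phi(v)$ for $h\in G$. With $a_i\coloneqq\Phi(A_i)$, the vectors $(\chi(h_{ij}))_i$ are therefore $k$ distinct elements of $\Circ(a)$.
\end{proof}

\begin{example}
\label{ex:paths}
Let $a=(1,\,1,\,1-t^{2},\,1-t^{4},\dots,1-t^{2^n})$. A permutation $\sigma$ of $[n]$ and a choice of $n$ signs define a path
\[
v_0=0,\qquad v_k=v_{k-1}\pm2^{\sigma(k)},\qquad k=1,\dots,n.
\]
Its vertices are distinct, because a nonempty signed sum of distinct powers of two is nonzero. The polynomials $t^{v_0}$, $t^{v_n}$ and $t^{v_k}-t^{v_{k-1}}$ for $k\in[n]$ form a circuit, and up to sign they are translates of the $a_i$. The translates determine the path. Hence $q_n\geq2^nn!$, which is the exact value for $n=1$.
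\end{example}

Paths are already suboptimal in the plane.

\begin{example}
\label{ex:ten}
Let $a=(1+t,\,1-t,\,1+2t^2,\,1)$. The six vectors
\[
(0,1,0,j),\quad(1,0,0,j),\qquad j=0,1,2,
\]
and the four vectors
\[
(0,0,0,2),\quad(0,0,1,3),\quad(0,0,-2,-2),\quad(0,0,-1,-1)
\]
belong to $\Circ(a)$. Indeed, in each case the four translates involve only three monomials, and any three of them are independent. Thus $q_2\geq10$.
\end{example}

\section{Cancellation trees and shared hyperplanes}
\label{section:3}

In this section, we prove Theorem~\ref{thm:A}. We attach a tree to each element of $\Circ(a)$ and show that the element can be recovered from its tree.

\subsection{The cancellation tree of a circuit}
Our trees are finite and rooted, the children of a vertex are unordered, and only the leaves are labelled. A vertex that is not a leaf is \emph{internal}; it may have a single child.

\begin{definition}
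The \emph{excess} of a vertex $v$ is the number of leaves minus the number of internal vertices in the subtree rooted at $v$. A tree is \emph{admissible} if every vertex has positive excess. We denote by $\mathcal T_N$ the set of admissible trees with leaf set $[N]$ whose root has excess one.
\end{definition}

Fix $a$ and a representative $b\in\ZZ^N$ of an element of $\Circ(a)$. For $x\in\CC^N$, put
\[
g(x)\coloneqq\sum_{i=1}^Nx_it^{b_i}a_i .
\]
The kernel of $g$ is spanned by a vector $c\in(\CC^*)^N$. We regard $\CC^S$ as a coordinate subspace of $\CC^N$ for $S\subset[N]$, and write $c_S$ for the projection of $c$ to it.

We build a forest with leaf set $[N]$. Each vertex $v$ carries a subspace $V_v\subset\CC^{S_v}$, where $S_v$ is the set of leaves below $v$, and we put
\[
d(v)\coloneqq\max\{\deg g(x):x\in V_v\}.
\]
Initially, the forest consists of $N$ isolated leaves, with $V_i=\CC^{\{i\}}$. As long as some root has $d(v)\neq-\infty$, we perform the following step. Let $\lambda$ be the largest value of $d$ on the roots, and let $v_1,\dots,v_k$ be all the roots attaining it. Add a new vertex $v$ with children $v_1,\dots,v_k$, and set
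\begin{equation}
\label{eq:step}
V_v\coloneqq\big\{x\in V_{v_1}\oplus\dots\oplus V_{v_k}:\ \text{the coefficient of $t^\lambda$ in $g(x)$ is zero}\big\}.
\end{equation}

\begin{lemma}
\label{lem:tree}
This procedure ends with a single tree $T(b)$, and $T(b)\in\mathcal T_N$.
\end{lemma}

\begin{proof}
The linear condition in \eqref{eq:step} is nontrivial, because $d(v_1)=\lambda$. Hence $\dim V_v=\sum_j\dim V_{v_j}-1$. By induction, $\dim V_v$ is the excess of $v$. Moreover, the sum of the dimensions at the roots drops by one at each step, so the procedure ends.

We claim that $c_{S_v}\in V_v$ for every vertex $v$. This is clear for leaves. Suppose that it holds before the step creating $v$. Then $c_{S_v}\in\bigoplus_jV_{v_j}$. Since $g(c)=0$, we have
\[
g(c_{S_v})=-\sum_wg(c_{S_w}),
\]
where $w$ runs over the roots other than $v_1,\dots,v_k$. Each summand has degree at most $d(w)<\lambda$, which proves the claim. As all coordinates of $c$ are nonzero, every $V_v$ is nonzero, so every vertex has positive excess.

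When the procedure ends, the direct sum of the spaces at the roots lies in $\ker g=\CC c$. Therefore there is only one root, and its excess is one.
\end{proof}

We call $T(b)$ the \emph{cancellation tree} of $b$. It depends only on the class of $b$ modulo $\ZZ\mathbf 1$.

\begin{proposition}
\label{prop:injective}
For fixed $a$, the map $T\colon\Circ(a)\to\mathcal T_N$ is injective.
\end{proposition}

\begin{proof}
We show by induction that the subtree rooted at $v$ determines both the space $V_v$ and the vector $(b_i)_{i\in S_v}$ up to a common shift. This is clear for a leaf.

Let $v$ have children $v_1,\dots,v_k$. Each $d(v_j)$ is finite, and shifting $(b_i)_{i\in S_{v_j}}$ by an integer shifts $d(v_j)$ by the same integer. Hence, by the induction hypothesis, the subtree at $v_j$ determines the integers $b_i-d(v_j)$ for $i\in S_{v_j}$. By construction, all $d(v_j)$ equal the same number $\lambda$. So the integers $b_i-\lambda$ are determined for all $i\in S_v$, and then \eqref{eq:step} determines $V_v$. At the root, we recover $b$ modulo $\ZZ\mathbf 1$.
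\end{proof}

\begin{example}
Let $a$ be as in Example~\ref{ex:ten}. For $b=(0,0,0,2)$, the leaves $3,4$ are joined at $\lambda=2$, the leaves $1,2$ are joined at $\lambda=1$, and the two resulting vertices are joined at $\lambda=0$. For $b=(0,1,0,2)$, the leaves $2,3,4$ are joined at $\lambda=2$, and the new vertex is joined with the leaf $1$ at $\lambda=1$. This gives a vertex of excess two, which becomes the only child of the root at $\lambda=0$.
\end{example}

\subsection{Counting admissible trees}
Admissible trees are close to the parking configurations on trees of \cite{LP16}. We count them by the standard method for equations with a catalytic variable \cite{BMJ06}.

\begin{proposition}
\label{prop:count}
We have $|\mathcal T_N|=(2N-2)!/N!$.
\end{proposition}

\begin{proof}
Let $A(x,y)$ be the sum of $x^ky^s/k!$ over all $k\geq1$ and all admissible trees with leaf set $[k]$, where $s$ is the excess of the root. Such a tree has fewer than $k$ internal vertices, so $A\in xy\,\QQ[y][[x]]$. Let $B(x)=\sum_k|\mathcal T_k|x^k/k!$ be the coefficient of $y$ in $A$.

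An admissible tree is either a leaf, or a root placed above a nonempty set of admissible trees whose excesses sum to at least two. Nonempty sets of admissible trees are enumerated by $\exp(A)-1$, and those of total excess one by $yB$. Hence $A=xy+(\exp(A)-1-yB)/y$, that is,
\begin{equation}
\label{eq:catalytic}
\exp(A)=1+y(A+B)-xy^2 .
\end{equation}
Differentiating with respect to $y$ gives
\begin{equation}
\label{eq:catalytic2}
(\exp(A)-y)\,\frac{\partial A}{\partial y}=A+B-2xy .
\end{equation}
Since $x$ divides $A$, there is a unique series $Y\in1+x\QQ[[x]]$ with $Y=\exp(A(x,Y))$. Substituting $y=Y$ in \eqref{eq:catalytic2} and then in \eqref{eq:catalytic}, we obtain
\[
B=2xY-\log Y,\qquad Y=1+xY^2 .
\]
Thus $Y=\sum_{k\geq0}\frac1{k+1}\binom{2k}kx^k$ is the Catalan series. Differentiating the second identity gives $Y'/Y=Y+2xY'$, and therefore $B'=Y$. Comparing the coefficients of $x^{N-1}$, we get
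\[
\frac{|\mathcal T_N|}{(N-1)!}=\frac1N\binom{2N-2}{N-1}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:upper}
For every $n\geq1$, we have $q_n\leq(2n+2)!/(n+2)!\leq4^{n+1}(n+1)!$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:reduction}, \ref{prop:injective} and~\ref{prop:count} with $N=n+2$, and use $\binom{2n+2}{n+1}\leq4^{n+1}$.
\end{proof}

\subsection{Generic polynomials and the lower bound}
We now take generic polynomials of degree about $2\sqrt N$ and fit their translates into a space of dimension $N-1$.

\begin{theorem}
\label{thm:lower}
Suppose that $N=2r+2+l_1+\dots+l_s$ with $r\geq1$ and $1\leq l_j\leq r$ for all $j$. Then
\begin{equation}
\label{eq:lower}
q_n\geq\frac{N!}{((r+1)!)^2}\prod_{j=1}^s\frac{l_j^{\,l_j}}{l_j!}.
\end{equation}
In particular, $q_n\geq n!\exp(n-O(\sqrt n\log n))$.
\end{theorem}

\begin{proof}
Put $M\coloneqq l_1+\dots+l_s$ and $w\coloneqq2r-1$. Let $a_1,\dots,a_N$ be polynomials of degree $w$ whose $N(w+1)$ coefficients are algebraically independent over $\QQ$. Divide $\{1,\dots,M\}$ into consecutive blocks of lengths $l_1,\dots,l_s$. Consider the vectors $b\in\{0,\dots,M+1\}^N$ such that
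\begin{enumerate}[label=(\roman*)]
\item exactly $r+1$ coordinates equal $0$ and exactly $r+1$ equal $M+1$;
\item for each $j$, exactly $l_j$ coordinates lie in the $j$-th block.
\end{enumerate}
Their number is the right-hand side of \eqref{eq:lower}. They are distinct modulo $\ZZ\mathbf 1$, since each has minimum $0$. By Proposition~\ref{prop:reduction}, it suffices to show that they lie in $\Circ(a)$.

The support of $t^{b_i}a_i$ is the integer interval $I_i=[b_i,b_i+w]$, which lies in $[0,N-2]$. So the $N$ translates are dependent. A subfamily is independent as soon as its supports have a system of distinct representatives, because the corresponding minor is then a nonzero integer polynomial in the coefficients of the $a_i$. By Hall's theorem, it remains to show that
\begin{equation}
\label{eq:hall}
\Big|\bigcup_{i\in S}I_i\Big|\geq|S|\qquad\text{for all }S\subsetneq[N].
\end{equation}
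This is clear if the union is $[0,N-2]$. Otherwise, we split the union into maximal intervals. It is then enough to show that every interval $I\subsetneq[0,N-2]$ contains $I_i$ for at most $|I|$ indices $i$.

Put $h(k)\coloneqq\#\{i:b_i\leq k\}-(k+1)$. Then $h(-1)=0$ and $h(M+1)=w+1$. Moreover, $h$ equals $r$ at $0$ and at the end of every block, and it differs from $r$ by at most $r-1$ inside a block. Hence $1\leq h(k)\leq w$ for $0\leq k\leq M$.

An interval $I\subset[0,N-2]$ that contains some $I_i$ has the form $[k,k'+w]$ with $0\leq k\leq k'\leq M+1$, and
\[
\#\{i:I_i\subset I\}=(k'-k+1)+h(k')-h(k-1).
\]
Unless $(k,k')=(0,M+1)$, we have $h(k')-h(k-1)\leq w$, so this number is at most $|I|$. This proves \eqref{eq:hall}, and hence \eqref{eq:lower}.

For large $N$, take $r=\lceil\sqrt N\rceil$ and $s\leq r$. Stirling's bound $l^l/l!\geq\ee^{l-1}/\sqrt l$ shows that the right-hand side of \eqref{eq:lower} is at least
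\[
\frac{N!\,\ee^{N-2r-2}}{((r+1)!)^2(\ee\sqrt r)^r}=N!\exp\big(N-O(\sqrt N\log N)\big).\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:A}.

\section{Shared divisors and the log canonical volume}
\label{section:4}

The previous section used the linear relation among the equations of the hyperplanes. For general divisors, we use instead the linear relation among the logarithmic differentials of their equations. We show that each map yields a nondegenerate zero of a fixed system of $2n+1$ equations in $2n+1$ unknowns, and then bound the degrees of these equations.

Throughout, $X$, $\Delta$ and a rigid tuple $(u_1,\dots,u_{n+1})$ are as in the introduction. Put
\[
\alpha_i\coloneqq\frac{du_i}{u_i},\qquad\gamma_i\coloneqq\frac{J_i}{J_{n+1}}\in\CC(X),
\]
with $J_i$ as in \eqref{eq:J}. The functions $\gamma_1,\dots,\gamma_{n+1}$ are linearly independent over $\CC$, and $\gamma_{n+1}=1$. Cramer's rule gives
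\begin{equation}
\label{eq:cramer}
\sum_{i=1}^{n+1}\gamma_i\alpha_i=0 .
\end{equation}
Since $J_{n+1}\neq0$, the forms $\alpha_1,\dots,\alpha_n$ are a basis of $\Omega_{\CC(X)/\CC}$. Let $v_1,\dots,v_n$ be the dual derivations of $\CC(X)$, so that $dg=\sum_{l\leq n}v_l(g)\alpha_l$ for $g\in\CC(X)$.

\subsection{A square system satisfied by all the maps}
Let $\KK$ be the field of Hahn series $\sum_\lambda c_\lambda\tau^\lambda$ with complex coefficients and well-ordered support in $\RR$. It is algebraically closed \cite{Mac39}. The derivation $\partial\coloneqq\tau\,d/d\tau$ multiplies $c_\lambda$ by $\lambda$, so
\begin{equation}
\label{eq:constants}
\ker\partial=\CC,\qquad1\notin\partial\KK .
\end{equation}

Let $f_1,\dots,f_\nu\colon\CC^m\dashrightarrow X$ be distinct algebraically nondegenerate meromorphic maps such that the divisor of $u_i\circ f_j$ does not depend on $j$.

\begin{lemma}
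\label{lem:embedding}
There are distinct $\CC$-embeddings $\iota_1,\dots,\iota_\nu\colon\CC(X)\to\KK$, elements $\omega_i\in\KK$ and constants $b_{ij}\in\CC$ such that
\[
\frac{\partial\,\iota_j(u_i)}{\iota_j(u_i)}=\omega_i+b_{ij},\qquad i\in[n+1],\quad j\in[\nu].
\]
\end{lemma}

\begin{proof}
Each $f_j$ induces an embedding $f_j^*$ of $\CC(X)$ into the field of meromorphic functions on $\CC^m$, and $f_j^*$ determines $f_j$. The images of these embeddings generate a finitely generated extension $K$ of $\CC$. We have $f_j^*u_i=c_{ij}h_{ij}\,f_1^*u_i$ with $c_{ij}\in\CC^*$ and $h_{ij}\in\mathcal U\cap K$.

By Theorem~\ref{thm:borel}, a basis of the group generated by the $h_{ij}$ extends to a transcendence basis $t_1,\dots,t_s$ of $K$ over $\CC$. Choose $\lambda_1,\dots,\lambda_s\in\RR$ linearly independent over $\QQ$. As $\KK$ is algebraically closed, the assignment $t_l\mapsto\tau^{\lambda_l}$ extends to a $\CC$-embedding $\psi\colon K\to\KK$. It sends each $h_{ij}$ to a monomial $\tau^{b_{ij}}$. Now take $\iota_j\coloneqq\psi\circ f_j^*$ and $\omega_i\coloneqq\partial\iota_1(u_i)/\iota_1(u_i)$.
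\end{proof}

We replace the constants $b_{ij}$ by unknowns. Consider the ring
\[
R\coloneqq\CC(X)\otimes_\CC\KK[y_1,\dots,y_{n+1}],
\]
and put $\eta_i\coloneqq\omega_i+y_i$. Let $\xi$ be the derivation of $R$ defined by
\[
\xi|_\KK=\partial,\qquad\xi y_i=0,\qquad\xi g=\sum_{l=1}^n\eta_l\,v_l(g)\quad\text{for }g\in\CC(X).
\]
Our system consists of the elements
\begin{equation}
\label{eq:system}
P_1\coloneqq\sum_{i=1}^{n+1}\gamma_i\eta_i,\qquad P_k\coloneqq\xi^{k-1}P_1,\qquad k=2,\dots,2n+1 .
\end{equation}

For $j\in[\nu]$, let $\ev_j\colon R\to\KK$ be the $\KK$-algebra homomorphism that equals $\iota_j$ on $\CC(X)$ and sends $y_i$ to $b_{ij}$. It is the evaluation at a $\KK$-point $p_j$ of the smooth variety $X_\KK\times\mathbb A^{n+1}_\KK$. The points $p_1,\dots,p_\nu$ are distinct and lie over the generic point of $X$.

\begin{lemma}
\label{lem:zero}
We have $\ev_j\circ\,\xi=\partial\circ\ev_j$, and $P_k(p_j)=0$ for all $j$ and $k$.
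\end{lemma}

\begin{proof}
View $\KK$ as a $\CC(X)$-vector space through $\iota_j$. The derivation $\partial\circ\iota_j$ induces a linear map $\Omega_{\CC(X)/\CC}\to\KK$, which sends $\alpha_i$ to $\omega_i+b_{ij}=\ev_j(\eta_i)$. Applying it to $dg=\sum_lv_l(g)\alpha_l$ gives $\partial\iota_j(g)=\ev_j(\xi g)$. The first identity is clear on $\KK$ and on the $y_i$, so it holds on $R$. Applying the same linear map to \eqref{eq:cramer} gives $\ev_j(P_1)=0$. Hence $\ev_j(P_k)=\partial^{k-1}\ev_j(P_1)=0$.
\end{proof}

\subsection{Nondegeneracy of the solutions}
The system \eqref{eq:system} may have components of positive dimension. The next result shows that none of them passes through the points $p_j$.

\begin{proposition}
\label{prop:nondegenerate}
The differentials $dP_1,\dots,dP_{2n+1}$ are linearly independent at each $p_j$.
\end{proposition}

\begin{proof}
We fix $j$ and omit it from the notation. Let $\mm\coloneqq\ker\ev$. The cotangent space at $p$ is $\mm/\mm^2$, with basis $\alpha_1,\dots,\alpha_n,dy_1,\dots,dy_{n+1}$. Here $dy_i$ is the class of $y_i-b_i$, and $\alpha_i$ is the class of $u_i/\iota(u_i)-1$, where $\iota(u_i)$ is viewed as a scalar in $\KK$.

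By Lemma~\ref{lem:zero}, $\xi$ preserves $\mm$. It therefore induces an additive operator $\nabla$ on $\mm/\mm^2$ such that
\begin{equation}
\label{eq:leibniz}
\nabla(cw)=(\partial c)\,w+c\,\nabla w\qquad\text{for }c\in\KK,\ w\in\mm/\mm^2,
\end{equation}
and $dP_k=\nabla^{k-1}dP_1$. By the definition of $\xi$ and \eqref{eq:cramer}, we have $\xi u_l=\eta_lu_l$ for $l\leq n$ and $\xi u_{n+1}=(\eta_{n+1}-P_1)u_{n+1}$. Since $\partial\iota(u_i)=(\omega_i+b_i)\iota(u_i)$, it follows that
\[
\nabla dy_i=0,\qquad\nabla\alpha_l=dy_l\quad(l\leq n),\qquad\nabla\alpha_{n+1}=dy_{n+1}-dP_1 .
\]

Put $\beta_l\coloneqq\alpha_l$ for $l\leq n$, and adjoin to $\mm/\mm^2$ one further basis vector $\beta_{n+1}$. Extend $\nabla$ by \eqref{eq:leibniz} and $\nabla\beta_{n+1}\coloneqq dy_{n+1}$. With $g_i\coloneqq\iota(\gamma_i)$, consider
\[
w\coloneqq\sum_{i=1}^{n+1}g_i\beta_i=\beta_{n+1}-\alpha_{n+1},
\]
where the second equality comes from \eqref{eq:cramer}. The second expression gives $\nabla^kw=dP_k$ for $1\leq k\leq 2n+1$. The first gives
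\[
\nabla^kw=\sum_{i=1}^{n+1}\big((\partial^kg_i)\,\beta_i+k\,(\partial^{k-1}g_i)\,dy_i\big).
\]
It suffices to show that the square matrix formed by these coefficients, for $k=0,\dots,2n+1$, is invertible.

Extend $\partial$ to the rational function field $\KK(z)$ by $\partial z=1$. Since $\partial^k(zg)=z\,\partial^kg+k\,\partial^{k-1}g$, column operations show that the determinant of our matrix is the Wronskian of
\[
g_1,\dots,g_{n+1},\ zg_1,\dots,zg_{n+1}.
\]
These elements are linearly independent over $\CC$, by rigidity and because $z$ is transcendental over $\KK$. In a differential field, elements that are linearly independent over the constants have nonzero Wronskian \cite[Lemma 1.12]{vdPS03}. It remains to check that the field of constants of $\KK(z)$ is $\CC$.

Suppose that $\partial(A/B)=0$, where $A,B\in\KK[z]$ are coprime and $B$ is monic. Then $B$ divides $\partial B$, which has smaller degree in $z$. Hence $\partial B=0$ and $\partial A=0$. Now let $cz^d+c'z^{d-1}+\cdots$ be a polynomial of degree $d\geq1$ killed by $\partial$. Then $c\in\CC^*$ and $\partial c'=-d\cdot c$, contrary to \eqref{eq:constants}. So $A$ and $B$ lie in $\KK$, and therefore in $\CC$.
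\end{proof}

\subsection{The number of solutions}
Near the generic point of a component $\{\pi=0\}$ of $\Delta$, each $\alpha_i$ is an integer multiple of $d\pi/\pi$ plus a regular form. Therefore every wedge product of the $\alpha_i$ has at most simple poles along $\Delta$, and it has no other poles. In particular,
\[
E\coloneqq\dv(J_{n+1})+\Delta
\]
is an effective divisor linearly equivalent to $K_X+\Delta$, and $\gamma_i\in L(E)$ for all $i$.

\begin{lemma}
\label{lem:degrees}
The element $P_k$ is a polynomial of degree at most $k$ in $y_1,\dots,y_{n+1}$ with coefficients in $L((2k-1)E)\otimes_\CC\KK$.
\end{lemma}

\begin{proof}
This holds for $k=1$. By the definition of $\xi$, it suffices to show that $v_l$ maps $L(jE)$ into $L((j+2)E)$.

Locally on $X$, write $J_{n+1}=(h/\rho)\,\theta$, where $\theta$ is a nowhere vanishing regular $n$-form and $h,\rho$ are equations of $E,\Delta$. The contraction of $J_{n+1}$ with $v_l$ is, up to sign, a wedge product of some of the $\alpha_i$. It becomes regular after multiplication by $\rho$. Hence $\widetilde v\coloneqq hv_l$ is a regular vector field. For a regular function $g$, we have
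\[
v_l\Big(\frac g{h^j}\Big)=\frac{h\,\widetilde v(g)-jg\,\widetilde v(h)}{h^{j+2}},
\]
as required.
\end{proof}

We use the following form of B\'ezout's theorem \cite[Section 12.2]{Ful98}. If $\mathcal L$ is a globally generated line bundle on a smooth projective variety of dimension $r$ over an algebraically closed field, then $r$ sections of $\mathcal L$ have at most $(\mathcal L^r)$ isolated common zeros, counted with multiplicity. We also use that the volume is homogeneous of degree $n$, is invariant under birational pullback, does not decrease when an effective divisor is added, and equals the top self-intersection for nef divisors \cite[Section 2.2.C]{Laz04}.

\begin{theorem}
\label{thm:volume}
Let $(u_1,\dots,u_{n+1})$ be rigid, and let $f_1,\dots,f_\nu\colon\CC^m\dashrightarrow X$ be distinct algebraically nondegenerate meromorphic maps such that, for each $i$, the divisor of $u_i\circ f_j$ does not depend on $j$. Then
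\[
\nu\leq2^n\binom{2n+1}n(2n+1)!\,\vol(K_X+\Delta)\leq8^n(2n+1)!\,\vol(K_X+\Delta).
\]
\end{theorem}

\begin{proof}
Let $\mu$ be a positive common multiple of $1,\dots,2n+1$. By Lemma~\ref{lem:degrees}, each $P_k^{\mu/k}$ has degree at most $\mu$ in $y$ and coefficients in $L(2\mu E)\otimes\KK$. Choose a birational morphism $X'\to X$, with $X'$ smooth and projective, on which the linear system $|2\mu E|$ becomes the sum of a fixed divisor and a base point free system $|M|$. Then
\[
(M^n)=\vol(M)\leq\vol(2\mu E)=(2\mu)^n\vol(K_X+\Delta).
\]

The elements $P_k^{\mu/k}$ define $2n+1$ sections of the globally generated line bundle
\[
\mathcal L\coloneqq\mathcal O(M)\boxtimes\mathcal O(\mu)\qquad\text{on }X'_\KK\times\PP^{n+1}_\KK .
\]
Each $p_j$ lies over the generic point of $X$. So the birational morphism is an isomorphism near $p_j$, and the section of $\mathcal L$ given by the constant $1$ does not vanish there. By Lemma~\ref{lem:zero} and Proposition~\ref{prop:nondegenerate}, the functions $P_1,\dots,P_{2n+1}$ are local coordinates at $p_j$. Hence $p_j$ is an isolated common zero of our sections, of multiplicity $\prod_k(\mu/k)$. B\'ezout's theorem gives
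\[
\nu\,\frac{\mu^{2n+1}}{(2n+1)!}\leq(\mathcal L^{2n+1})=\binom{2n+1}n(M^n)\,\mu^{n+1}\leq2^n\binom{2n+1}n\mu^{2n+1}\vol(K_X+\Delta).
\]
Finally, $\binom{2n+1}n\leq4^n$.
\end{proof}

\subsection{Hypersurfaces in projective space}
To deduce Theorem~\ref{thm:C}, we check that general position implies rigidity.

\begin{corollary}
\label{cor:hypersurfaces}
Let $D_1,\dots,D_{n+2}\subset\PP^n$ be hypersurfaces of total degree $\delta$, no $n+1$ of which have a common point. Then at most $8^n(2n+1)!\,(\delta-n-1)^n$ algebraically nondegenerate meromorphic maps $\CC^m\dashrightarrow\PP^n$ have the same pullbacks of $D_1,\dots,D_{n+2}$.
\end{corollary}

\begin{proof}
Let $Q_1,\dots,Q_{n+2}$ be powers of the equations of the $D_i$ that have a common degree. Put $u_i\coloneqq Q_i/Q_{n+2}$, and let $\Delta$ be the reduced union of the $D_i$. The pullbacks $f^*D_i$ determine the divisors of the $u_i\circ f$, and $\vol(K_{\PP^n}+\Delta)\leq(\delta-n-1)^n$. By Theorem~\ref{thm:volume}, it suffices to prove that $u=(u_1,\dots,u_{n+1})$ is rigid.

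The morphism $(Q_1:\dots:Q_{n+2})\colon\PP^n\to\PP^{n+1}$ is finite. Its image is an irreducible hypersurface, say of degree $r$, and by hypothesis it contains no coordinate point. Its affine equation $\varphi(z_1,\dots,z_{n+1})$ therefore contains the monomials $1,z_1^r,\dots,z_{n+1}^r$. Put $\varphi_i\coloneqq z_i\,\partial\varphi/\partial z_i$.

Suppose that $\sum_ic_i\varphi_i(u)=0$ with $c_i\in\CC$. Then $\varphi$ divides $\sum_ic_i\varphi_i$. This polynomial has degree at most $r$ and no constant term, so it is zero. Its coefficient at $z_i^r$ then shows that $c_i=0$. Thus the functions $\varphi_i(u)$ are linearly independent over $\CC$.

Differentiating $\varphi(u)=0$ gives $\sum_i\varphi_i(u)\alpha_i=0$. As the morphism is finite, the $\alpha_i$ span $\Omega_{\CC(\PP^n)/\CC}$. Hence the $J_i$ are not all zero, and the relation among the $\alpha_i$ is unique up to a rational factor. By Cramer's rule, there is a nonzero rational $n$-form $\theta$ with $J_i=\varphi_i(u)\,\theta$ for all $i$. So the $J_i$ are linearly independent over $\CC$.
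\end{proof}

The last example shows that the bound has the right order in $\delta$, and completes the proof of Theorem~\ref{thm:C}.

\begin{example}
\label{ex:fermat}
Let $d\coloneqq\delta-n-1\geq1$. Take the $n+1$ coordinate hyperplanes of $\PP^n$ together with the Fermat hypersurface $x_0^d+\dots+x_n^d=0$. No $n+1$ of them have a common point. By Theorem~\ref{thm:borel}, the curve
\[
f(z)=\big(1:\exp(z):\exp(z^2):\dots:\exp(z^n)\big)
\]
is algebraically nondegenerate. Permuting the coordinates and multiplying them by $d$-th roots of unity defines a subgroup $\Gamma\subset\mathrm{PGL}_{n+1}(\CC)$ of order $(n+1)!\,d^n$. The curves $\sigma\circ f$ with $\sigma\in\Gamma$ are distinct and algebraically nondegenerate. They all omit the coordinate hyperplanes, and they have the same pullback of the Fermat hypersurface.
\end{example}

\end{document}
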